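\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sch}{\mathsf{P}}
\newcommand{\aM}{\widetilde{M}}
\newcommand{\ag}{\widetilde{g}}
\newcommand{\aR}{\widetilde{\mathrm{R}}}
\newcommand{\aRic}{\widetilde{\mathrm{Ric}}}
\newcommand{\an}{\widetilde{\nabla}}
\newcommand{\nc}{\nabla^{nc}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

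\begin{document}

\title[The obstruction tensor lies in the conformal holonomy]{A short proof that the ambient obstruction tensor takes values in the conformal holonomy algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leistner and Lischewski proved that the image of the Fefferman--Graham obstruction tensor lies in the conformal holonomy algebra, and that it is totally lightlike unless this algebra is the full orthogonal algebra. We give a short proof that treats all even dimensions $n\ge4$ and all signatures at once. The first statement follows by computing the divergence of the ambient curvature in two ways, and the second from a single Lie bracket and two formulas for the tractor derivative. Both hold for the infinitesimal holonomy algebra as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,c)$ be a connected smooth conformal manifold of signature $(p,q)$ and of even dimension $n=p+q\ge 4$. This article is about two of its invariants, which come from different constructions.

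The first comes from the ambient metric of Fefferman and Graham \cite{FG}. This is a metric in dimension $n+2$ that encodes $c$ along a hypersurface $\{\rho=0\}$ and whose Ricci tensor is divisible by $\rho^{n/2-1}$. The leading coefficient of the Ricci tensor defines a conformally covariant symmetric tensor $\cO$ on $M$, the \emph{ambient obstruction tensor}. For $n=4$ it is the Bach tensor.

The second is the \emph{conformal holonomy algebra} $\hol_x(M,c)\subset\so(p+1,q+1)$, the holonomy algebra at $x\in M$ of the normal tractor connection \cite{BEG}. A metric in $c$ gives a grading $\so(p+1,q+1)=\fg_{-1}\oplus\fg_0\oplus\fg_1$, identifies $\fg_1$ with $T_xM$, and turns $\cO$ into an endomorphism of $TM$. With these identifications, the main result of Leistner and Lischewski reads as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{LL}}]\label{main}
Let $(M,c)$ be a connected smooth conformal manifold of signature $(p,q)$ and even dimension $n\ge4$. Then the following holds at every $x\in M$.
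\begin{enumerate}
\item $\mathrm{Im}(\cO_x)\subset\hol_x(M,c)\cap\fg_1$. In particular, $\rk(\cO_x)\le\dim(\hol_x(M,c)\cap\fg_1)$.
\item If $\hol_x(M,c)\neq\so(p+1,q+1)$, then $\mathrm{Im}(\cO_x)$ is totally lightlike. In particular, $\rk(\cO_x)\le\min(p,q)$.
\end{enumerate}
\end{Theorem}

The proof of the first part in \cite{LL} rests on the theorem of \v{C}ap, Gover, Graham and Hammerl that infinitesimal ambient and conformal holonomy agree \cite{CGGH}. It expresses $\cO$ through the modified Laplacian of Gover and Peterson \cite{GP}, analyses the resulting quadratic curvature terms, and removes one remaining term by varying the ambiguity of the ambient metric. Dimension four is treated separately. The second part is obtained by studying the open sets on which the \emph{holonomy distribution} $\hol_x(M,c)\cap\fg_1$ has constant rank.

Our proof needs none of these steps. It uses the existence of an ambient metric in normal form, the Bianchi and Ricci identities, and the most basic properties of holonomy algebras. The idea fits in one line. Let $J$ be the divergence of the ambient curvature $\aR$, let $E=\aR(\del_\rho,\cdot)$, and let $(k)$ denote the $k$-th covariant $\rho$-derivative. We show inductively that, on $M$,
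\[
J^{(k)}\equiv(n-4-2k)\,E^{(k)}\quad\text{modulo the holonomy algebra},\qquad 0\le k\le \tfrac n2-2 .
\]
For $k<\frac n2-2$ the left side vanishes, which keeps the induction going. For $k=\frac n2-2$ the right side vanishes, and the left side is a nonzero constant times $\cO$.

Several ingredients have appeared before. Graham and Willse \cite[Lemma 3.1]{GW} wrote out the equation $J=0$ in normal form to exchange transverse derivatives for tangential ones. The closest work is that of Hammerl \cite[Proposition 2.1]{Ham1}, on the holonomy of Ricci-flat ambient metrics when $\cO=0$. In a parallel frame adapted to the holonomy, he solves the Yang--Mills equation $J=0$ by a recursion with the same factor $n-4-2k$, and shows that the coefficients below the critical order lie in the holonomy algebra. The corresponding expansion on conformally compact manifolds is in \cite{GLWZ}. That $\cO$ is a (higher) Yang--Mills current of the tractor connection is known for $n=4$, see \cite{KL}, for $n=6$ by \cite{GPS}, and for all even $n$ in Riemannian signature by \cite[Theorem 1.3]{BGKW}. What we add is that, when the source term $J$ is kept, the critical step of the recursion is itself the first part of Theorem \ref{main}, and that the recursion can be run modulo the holonomy without constructing a frame or a higher current. For the second part we use the idea from \cite[Section 4]{LL} of bracketing a section with its own derivative, see also \cite[Lemma 2.2]{Ham2}. We apply it directly to the smooth sections provided by $\cO$, so that no constant rank argument is needed. None of the results mentioned in this paragraph is assumed below.

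Section \ref{secback} fixes the notation and lists the standard facts that we use. Section \ref{secobs} contains the induction and Section \ref{secdist} the bracket computation. In Section \ref{secapp} we deduce Theorem \ref{main} and its infinitesimal version.

\section{Tractors, holonomy and ambient metrics}\label{secback}

\subsection{Conventions}
We write $n=2m$ and fix a metric $g\in c$, with Levi-Civita connection $\nabla^g$ and Schouten tensor $\Sch$. Symmetric $2$-tensors are identified with endomorphisms by the relevant metric. The curvature of a connection is $\R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\Ric(Y,Z)=\tr(X\mapsto\R(X,Y)Z)$. For vectors $u,v$ in a space with scalar product $h$ we define the skew endomorphism
\[
(u\wedge v)\,w=h(u,w)\,v-h(v,w)\,u .
\]
Every skew endomorphism $B$ satisfies $[B,u\wedge v]=Bu\wedge v+u\wedge Bv$.

\subsection{The tractor connection}
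The metric $g$ splits the standard tractor bundle \cite{BEG} as $\cT=\rr s_-\oplus TM\oplus\rr s_+$. The tractor metric $h$ equals $g$ on $TM$, and $s_\pm$ are lightlike and orthogonal to $TM$, with $h(s_-,s_+)=1$. The normal tractor connection preserves $h$ and is given by
\begin{equation}\label{trac}
\begin{gathered}
\nc_Xs_-=X,\qquad \nc_Xs_+=\Sch(X),\\
\nc_XY=\nabla^g_XY-\Sch(X,Y)\,s_--g(X,Y)\,s_+ ,
\end{gathered}
\end{equation}
for vector fields $X,Y$. Its curvature is denoted by $\R^{nc}$. The grading of $\so(\cT)$ is
\[
\fg_{-1}=s_+\wedge TM,\qquad \fg_0=\rr\, s_-\wedge s_+\oplus\Lambda^2TM,\qquad \fg_1=s_-\wedge TM ,
\]
and $TM$ is identified with $\fg_1$ by $V\mapsto s_-\wedge V$.

\subsection{Conformal holonomy}\label{sechol}
Let $U\subset M$ be open. We call a $C^\infty(U)$-module $\cH$ of smooth sections of $\so(\cT)|_U$ \emph{admissible} if
\[
[\cH,\cH]\subset\cH,\qquad \nc_X\cH\subset\cH,\qquad \R^{nc}(X,Y)\in\cH
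\]
for all vector fields $X,Y$ on $U$. The holonomy algebras of any connection form a bundle of Lie algebras that is invariant under parallel transport and contains the values of the curvature \cite[Chapter II]{KN}. Hence the smooth sections $\Phi$ with $\Phi(y)\in\hol_y(M,c)$ for all $y\in U$ form an admissible module. This is all we need to know about holonomy.

\subsection{Ambient metrics}\label{secamb}
Let $t$ and $\rho$ be the first and last coordinates of $\rr^{>0}\times M\times\rr$, and identify $M$ with $\{t=1,\rho=0\}$. By \cite[Chapters 2 and 3]{FG}, on a neighbourhood $\aM$ of $M$ there is a smooth metric
\begin{equation}\label{nform}
\ag=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_\rho=g+2\rho\,\Sch+O(\rho^2),
\end{equation}
where $g_\rho$ is a family of metrics on $M$, such that
\begin{equation}\label{obs}
\aRic=\rho^{m-1}S\quad\text{with $S$ smooth.}
\end{equation}
The obstruction tensor is defined by $\cO(X,Y)=c_nS(X,Y)$ for $X,Y\in TM$, where $c_n\ne0$ is a constant.

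We identify $T\aM|_M$ with $\cT$ by $\del_t=s_-$, $\del_\rho=s_+$ and the identity on $TM$. Then $\ag$ restricts to $h$, and the Levi-Civita connection $\an$ of $\ag$ pulls back to $\nc$, see \cite{CG}. Indeed, the Koszul formula for \eqref{nform} gives \eqref{trac} along $M$.

The vector field $T=t\del_t$ satisfies $\mathcal L_T\ag=2\ag$, and $\ag(T,\cdot)=d(\rho t^2)$ is closed. Hence $\an T=\mathrm{Id}$, and so $\aR(\cdot,\cdot)T=0$ and $S(\cdot,T)=0$. It follows that
\begin{equation}\label{euler}
\aR(T,\cdot)=0,\qquad(\an_\xi\aR)(T,\eta)=-\aR(\xi,\eta),\qquad \an_T\aR=-2\aR .
\end{equation}
Here the first identity holds by pair symmetry, the second is the derivative of the first, and the third follows from the second by the differential Bianchi identity.

\section{The obstruction tensor and the holonomy algebra}\label{secobs}

The aim of this section is the following result.

\begin{Theorem}\label{incl}
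Let $\cH$ be an admissible module over a coordinate domain $U\subset M$. Then $s_-\wedge\cO(X)\in\cH$ for every vector field $X$ on $U$.
\end{Theorem}

We may assume that $M=U$. The indices $a,b,i,j$ refer to the coordinates on $M$, and $A,B$ to all coordinates on $\aM$. We work with smooth sections $\Phi$ of $\so(T\aM)$ over the hypersurface $N=\{t=1\}$, and write
\[
D_i\Phi=\an_{\del_i}\Phi,\qquad\Phi'=\an_{\del_\rho}\Phi,\qquad\Phi^{(k)}=(\an_{\del_\rho})^k\Phi .
\]
The sections of interest are
\[
F_{ij}=\aR(\del_i,\del_j),\qquad E_j=\aR(\del_\rho,\del_j),\qquad J_j=\ag^{AB}(\an_{\del_A}\aR)(\del_B,\del_j).
\]
Along $M$ the operator $D_i$ is $\nc_{\del_i}$, and $F_{ij}$ is $\R^{nc}(\del_i,\del_j)$. Since coordinate vector fields commute, the Ricci identity and the differential Bianchi identity read
\begin{equation}\label{ricbi}
(D_i\Phi)'=D_i(\Phi')+[E_i,\Phi],\qquad F_{ij}'=D_iE_j-D_jE_i .
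\end{equation}
We compute $J_j$ first from the Ricci tensor and then from its definition.

\begin{Lemma}\label{source}
Along $M$ we have $J_j^{(k)}=0$ for $0\le k<m-2$, and
\[
J_j^{(m-2)}=-\frac{(m-1)!}{c_n}\;s_-\wedge\cO(\del_j).
\]
\end{Lemma}

\begin{proof}
The contracted Bianchi identity states that
\[
\ag(J_j\xi,\eta)=(\an_\eta\aRic)(\xi,\del_j)-(\an_\xi\aRic)(\eta,\del_j).
\]
Inserting \eqref{obs} gives
\[
J_j=-(m-1)\,\rho^{m-2}\,(\operatorname{grad}\rho)\wedge S(\del_j)+O(\rho^{m-1}).
\]
Along $M$ we have $\operatorname{grad}\rho=s_-$ by \eqref{nform}. Moreover, $S(\del_j)$ is orthogonal to $T=s_-$ there, so it differs from $c_n^{-1}\cO(\del_j)$ by a multiple of $s_-$. The claim follows.
\end{proof}

\begin{Lemma}\label{trace}
On $N$ we have
\[
J_j=(n-4)E_j-2\rho E_j'+L_j,
\]
where $L_j$ is a $C^\infty(N)$-linear combination of the sections $\rho E_a$, $F_{ab}$ and $D_iF_{ab}$.
\end{Lemma}

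\begin{proof}
Write $\sim$ for equality modulo such combinations. Since $\aR(\del_t,\cdot)=0$, all ambient vector fields $\xi,\eta$ satisfy
\[
\rho\,\aR(\xi,\eta)\sim0,\qquad \aR(\xi,\del_j)\sim d\rho(\xi)\,E_j .
\]
Inverting \eqref{nform} at $t=1$, we obtain
\begin{align*}
J_j={}&(\an_T\aR)(\del_\rho,\del_j)+(\an_{\del_\rho}\aR)(T,\del_j)\\
&-2\rho\,(\an_{\del_\rho}\aR)(\del_\rho,\del_j)+g_\rho^{ab}\,(\an_{\del_a}\aR)(\del_b,\del_j).
\end{align*}
By \eqref{euler} the first two terms are $-2E_j$ and $-E_j$. The third term is $\sim-2\rho E_j'$. For the fourth, \eqref{trac} shows that $d\rho(\an_{\del_a}\del_b)=-g_{ab}+O(\rho)$, so that
\begin{align*}
(\an_{\del_a}\aR)(\del_b,\del_j)&=D_aF_{bj}-\aR(\an_{\del_a}\del_b,\del_j)-\aR(\del_b,\an_{\del_a}\del_j)\\
&\sim g_{ab}E_j-g_{aj}E_b .
\end{align*}
As $g_\rho^{ab}=g^{ab}+O(\rho)$, the fourth term is $\sim(n-1)E_j$. Adding the four terms proves the lemma.
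\end{proof}

\begin{proof}[Proof of Theorem \ref{incl}]
For $k\ge0$ let
\[
\cH_k=\{\Phi\mid\Phi^{(l)}|_M\in\cH\text{ for all }0\le l<k\}.
\]
Thus $\cH_0$ consists of all sections, $\cH_{k+1}\subset\cH_k$, and
\begin{equation}\label{test}
\Phi\in\cH_{k+1}\quad\Longleftrightarrow\quad\Phi|_M\in\cH\ \text{ and }\ \Phi'\in\cH_k .
\end{equation}
By the Leibniz rule, $\cH_k$ is a $C^\infty(N)$-module, it is closed under brackets, and $\rho\,\cH_k\subset\cH_{k+1}$. We show by induction that, for $0\le k\le m-2$,
\begin{equation}\label{ind}
E_i\in\cH_k\quad\text{and}\quad D_i\cH_k\subset\cH_k\qquad\text{for all }i.
\end{equation}
For $k=0$ there is nothing to prove.

Assume \eqref{ind} for some $k$, and let $\Phi\in\cH_{k+1}$. The sections $D_i\Phi$ and $F_{ij}$ restrict to elements of $\cH$, because $\cH$ is admissible. Their $\rho$-derivatives lie in $\cH_k$ by \eqref{ricbi} and \eqref{ind}. Hence \eqref{test} gives
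\[
D_i\cH_{k+1}\subset\cH_{k+1}\quad\text{and}\quad F_{ij}\in\cH_{k+1}.
\]
Since also $\rho E_a\in\cH_{k+1}$, the section $L_j$ of Lemma \ref{trace} lies in $\cH_{k+1}$. Differentiating the identity of that lemma $k$ times at $\rho=0$ therefore yields
\begin{equation}\label{key}
J_j^{(k)}|_M-(n-4-2k)\,E_j^{(k)}|_M\ \in\ \cH .
\end{equation}
If $k<m-2$, then $J_j^{(k)}|_M=0$ by Lemma \ref{source}, and $n-4-2k\ne0$. So $E_j\in\cH_{k+1}$, which completes the induction.

Consequently \eqref{ind}, and with it \eqref{key}, holds for $k=m-2$. In this case $n-4-2k=0$, and Lemma \ref{source} turns \eqref{key} into $s_-\wedge\cO(\del_j)\in\cH$.
\end{proof}

\begin{Remark}
In the proof in \cite[Section 3]{LL}, the coefficient of the highest transverse derivative of the curvature is not computed. It is shown to vanish because $\cO$ does not depend on the ambiguity of $\ag$. Its counterpart here is the explicit factor in \eqref{key}.
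\end{Remark}

\section{Non-lightlike sections of the holonomy distribution}\label{secdist}

The second ingredient uses only the formulas \eqref{trac}.

\begin{Proposition}\label{full}
Let $\cH$ be an admissible module over $U$. Suppose that $s_-\wedge V\in\cH$ for a vector field $V$ such that $g(V,V)$ has no zeros. Then $\cH$ contains all smooth sections of $\so(\cT)|_U$.
\end{Proposition}

\begin{proof}
For vector fields $X,Y$ on $U$, \eqref{trac} gives
\begin{align}
\nc_X(s_-\wedge Y)&=X\wedge Y-g(X,Y)\,s_-\wedge s_++s_-\wedge\nabla^g_XY,\label{d1}\\
\nc_X(s_-\wedge s_+)&=X\wedge s_++s_-\wedge\Sch(X).\label{d2}
\end{align}
The section $B=s_-\wedge V$ acts by $Bs_-=0$, $BY=-g(V,Y)s_-$ and $Bs_+=V$. Bracketing it with \eqref{d1} for $Y=V$, we find
\[
[B,\nc_XB]=g(V,V)\,s_-\wedge X-2g(X,V)\,B .
\]
Hence $\cH$ contains all sections of $\fg_1$. By \eqref{d1} it then contains $X\wedge Y-g(X,Y)\,s_-\wedge s_+$ for all $X,Y$. Taking $X=Y=V$ shows that $s_-\wedge s_+\in\cH$, and so $\cH$ contains all sections of $\fg_0$. By \eqref{d2} it also contains those of $\fg_{-1}$.
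\end{proof}

\section{Consequences for the obstruction tensor}\label{secapp}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be a coordinate neighbourhood of $x$, and let $\cH$ be the admissible module of sections over $U$ with values in the holonomy algebras of $(M,c)$. Theorem \ref{incl}, evaluated at $x$, is the first statement.

Suppose that $\mathrm{Im}(\cO_x)$ is not totally lightlike. By polarisation there is a vector field $X$ such that $V=\cO(X)$ satisfies $g(V,V)\neq0$ at $x$, and hence on $U$ if $U$ is chosen small enough. Theorem \ref{incl} gives $s_-\wedge V\in\cH$, and Proposition \ref{full} gives $\hol_x(M,c)=\so(\cT_x)$. This proves the second statement, since a totally lightlike subspace of $T_xM$ has dimension at most $\min(p,q)$.
\end{proof}

The \emph{infinitesimal holonomy algebra} $\hol'_x(M,c)\subset\hol_x(M,c)$ is spanned by the values at $x$ of the sections
\begin{equation}\label{gens}
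\nc_{X_1}\cdots\nc_{X_l}\big(\R^{nc}(Y,Z)\big),\qquad l\ge0 .
\end{equation}
The argument in \cite{LL} establishes the first part of Theorem \ref{main} for this smaller algebra. The proof above gives both parts.

\begin{Corollary}
Theorem \ref{main} remains true when $\hol_x(M,c)$ is replaced by $\hol'_x(M,c)$. In particular, if $c$ is Riemannian and $\cO_x\neq0$, then the sections \eqref{gens} span $\so(\cT_x)$ at $x$.
\end{Corollary}

\begin{proof}
It suffices to check that the $C^\infty(U)$-span $\cH$ of the sections \eqref{gens} is admissible. Only the closure under brackets needs an argument, and this is standard, cf.\ \cite[Section II.10]{KN}. The sections $\Phi$ with $[\Phi,\cH]\subset\cH$ form a module. This module contains $\R^{nc}(Y,Z)$ by the Ricci identity, and it is preserved by $\nc_X$ by the Leibniz rule. Hence it contains $\cH$.
\end{proof}

\end{document}
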